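# A short proof of stability and self-similar blow-up for Vlasov–Manev ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemou, Méhats and Rigault proved that the ground states of the gravitational Vlasov–Manev system are orbitally stable. We give a short, self-contained proof under the same hypotheses. An explicit tail inequality replaces concentration-compactness and treats the subcritical and critical cases together. We also reprove their other two theorems, on the existence of ground states and on self-similar blow-up. The self-similar profiles, originally obtained from a variational problem with infinitely many constraints, are given here by a formula.

## 1. Introduction

### 1.1 Setting

Let $\delta,\kappa\ge0$, not both zero. For $f=f(x,v)\geq 0$ on $\mathbb R^3\times\mathbb R^3$ put
$$W(x)=\frac{\delta}{4\pi|x|}+\frac{\kappa}{2\pi^2|x|^2},\qquad \rho_f=\int f\,dv,\qquad U_f=W*\rho_f .$$
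The potential is $\phi_f=-U_f$, and the Vlasov–Manev system is
$$\partial_tf+v\cdot\nabla_xf+\nabla U_f\cdot\nabla_vf=0. \tag{VM}$$

As in [1], fix $j\in\mathcal C^2[0,\infty)$ with $j(0)=j'(0)=0$, $j''>0$ on $(0,\infty)$, and $p\le tj'(t)/j(t)\le q$ for some $q\geq p>3$. The last condition means
$$s^pj(t)\le j(st)\le s^qj(t)\qquad(s\ge1,\ t\ge0). \tag{1}$$
Write
$$\|g\|=\int\big[(1+|v|^2)|g|+j(|g|)\big]\,dx\,dv,\qquad \mathcal E=\{f\ge0:\|f\|<\infty\}.$$
Convergence in $\mathcal E$ means $\|f_n-f\|\to0$. Define
$$M(f)=\int f,\quad C(f)=\int j(f),\quad T(f)=\int|v|^2f,\quad D(f,g)=\int U_f\,\rho_g\,dx .$$
The potential energy is $D(f)=D(f,f)=\delta D_P(f)+\kappa D_M(f)$, and the Hamiltonian is $H=T-D$. Given $M_1,M_j>0$, set
$$\mathcal F=\{f\in\mathcal E:M(f)=M_1,\ C(f)=M_j\},\qquad I=\inf_{\mathcal F}H,\qquad J=\inf_{\mathcal F}\frac{T}{D_M}.$$
Let $\theta=\frac{p-3}{3p-3}$. There are two cases.

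* **(PM)** The Poisson–Manev case: $\delta>0$ and
$$\kappa M_1^{\theta}(M_1+M_j)^{\frac2{3p-3}}<K:=\inf_{\mathcal E\setminus\{0\}}\frac{T\,M^{\theta}\,(M+C)^{\frac2{3p-3}}}{D_M}. \tag{2}$$
A *ground state* is a steady state of (VM) attaining $I$.
* **(M)** The pure Manev case: $\delta=0$, $\kappa=1$. A *ground state* is a steady state attaining $J$.

Steady states are understood in the sense of distributions. The dilation $f^\lambda(x,v)=f(\lambda x,v/\lambda)$ preserves $M$ and $C$, and
$$T(f^\lambda)=\lambda^2T(f),\qquad H(f^\lambda)=\lambda^2\big(T(f)-\kappa D_M(f)\big)-\lambda\,\delta D_P(f). \tag{3}$$
Taking $\lambda$ small shows that $I\le0$, and that $I<0$ if $\delta>0$.

We call $f$ *centred* if each of the three planes $\{x_i=0\}$ bisects its mass. Every $f\in\mathcal E$ has a centred translate in $x$.

We call $f$ and $g$ *equimeasurable* if $\int\beta(f)=\int\beta(g)$ for all $\beta\in\mathcal C_c^\infty(0,\infty)$. The identity then holds for all Borel $\beta\ge0$ with $\beta(0)=0$. Classical solutions of (VM) conserve $H$ and remain equimeasurable with their initial data. We use nothing else about the flow.

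### 1.2 The theorems

The main theorem is [1, Theorem 1.3].

**Theorem A (orbital stability).** *Let $Q$ be a ground state and $\varepsilon>0$. There is $\eta>0$ such that the following holds for every classical solution $f$ on $[0,t_*)$, $t_*\le\infty$, with initial datum $f_0$.*

*In case* (PM), *if $\|f_0-Q\|\le\eta$, then there are $x(t)\in\mathbb R^3$ with*
$$\|f(t,x+x(t),v)-Q\|<\varepsilon\qquad(0\le t<t_*).$$

*In case* (M), *put $\lambda(t)^2=T(Q)/T(f(t))$. If $\|f_0-Q\|_{L^1}\le\eta$, $C(f_0)\le C(Q)+\eta$, and $\lambda(t)^2H(f(t))<\eta$ for all $t$, then there are $x(t)\in\mathbb R^3$ with*
$$\big\|f\big(t,\lambda(t)(x+x(t)),v/\lambda(t)\big)-Q\big\|<\varepsilon\qquad(0\le t<t_*).$$

We also prove the other two theorems of that paper, [1, Theorems 1.1 and 1.5].

**Theorem B (ground states).** *In case* (PM), *$I$ is attained by a steady state. In case* (M), *$J$ is attained for all $M_1,M_j$. For each $M_1$ there is exactly one $M_j$ with $J=1$, and a function attaining $J$ is steady if and only if $J=1$.*

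*In both cases every ground state is continuous, compactly supported, and satisfies*
$$\mu\, j'(Q)=\Big(U_Q(x)-\nu-\tfrac12|v|^2\Big)_+ \tag{4}$$
*with constants $\mu,\nu>0$. Up to translation, $U_Q$ is radial and strictly decreasing. It is of class $\mathcal C^{1,\alpha}$ for all $\alpha<1$.*

**Theorem C (self-similar blow-up).** *Let $Q$ be a centred ground state in case* (M). *There is $b^*>0$ such that for $0\le b\le b^*$ there is a continuous, compactly supported $Q_b\ge0$, depending only on $|x|$, $|v|$ and $x\cdot v$, with these properties.*

1. *$U_{Q_b}\in\mathcal C^1$, and $Q_b=F_b\big(\frac12|v|^2+b\,x\cdot v-U_{Q_b}(x)\big)$ on its support. Here $F_b\ge0$ is continuous on $\mathbb R$, is $\mathcal C^1$ on $(-\infty,e_b)$ for some $e_b<0$, and vanishes on $[e_b,\infty)$.*
2. *For $b,t_*>0$, the function $Q_b(x/\lambda(t),\lambda(t)v)$ with $\lambda(t)=\sqrt{2b(t_*-t)}$ solves* (VM) *in the sense of distributions.*
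3. *$Q_b\to Q_0=Q$ in $\mathcal E$ as $b\to0$.*

### 1.3 Previous proofs, and what is new

The mathematical study of (VM) began with Bobylev, Dukes, Illner and Victory [2]. Theorems A–C are due to Lemou, Méhats and Rigault [1], building on work of Guo and Rein [3] and of Lemou, Méhats and Raphaël [4, 5, 6] on Vlasov–Poisson systems. I know of no simpler proof of them than the one in [1]. Lemou's later quantitative method [7] is carried out for Vlasov–Poisson and two-dimensional Euler, not for the Manev interaction.

The contribution of this paper is the proofs.

1. **One inequality replaces concentration-compactness.** In [1], compactness in case (PM) is referred to Lions' principle and to [4, 5], and case (M) needs its own analysis of vanishing and dichotomy. Lemma 3 below bounds the mass far from the median by the energy excess. Its proof takes a few lines and covers both cases. It also gives existence, so the separate radial compactness theory of [1] is not needed.

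2. **Minimizers are identified without regularity theory.** In [1] this step uses the implicit function theorem, a regularity bootstrap, and the equality case of Riesz's rearrangement inequality for each pair of velocities. We use a separating plane in $\mathbb R^3$ and one reflection identity. Regularity enters Theorem A only to translate the word "steady" into $J=1$.

3. **The self-similar profiles are explicit.** In [1] they come from a minimization over a rearrangement class, with a cut-off, a symmetrization with respect to a modified energy, and several compactness arguments. We keep the spatial density of $Q$ fixed and solve a linear Abel equation for $F_b$.

The proofs give slightly more than the statements. In Theorem A, for centred $Q$, the shift can be taken to be the coordinatewise median of the (rescaled) density. In Theorem C we obtain $\rho_{Q_b}=\rho_Q$ and uniform convergence $Q_b\to Q$. Our profiles need not coincide with those of [1].

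Several ideas are borrowed. The contradiction scheme is that of Cazenave and Lions [8], and the use of equimeasurability to select a minimizer comes from [5]. Lemma 7 recasts the Abel argument of [1], credited there to N. Ben Abdallah. Averaging over cutting planes was used by Frank, Killip and Nam [9] to prove nonexistence in the liquid drop model. Lemma 6 combines polarization [10] with bisecting planes as in [11]. Section 7 uses Eddington's inversion formula [12].

Apart from textbook real analysis, we quote only two classical Hölder estimates, stated in Sections 6 and 7. No result of [1] is used.

Below, $c$ denotes positive constants depending only on the fixed data. A *minimizer* is a function $Q\in\mathcal F$ with $H(Q)=I$. In Sections 2–4 the pair $(\delta,\kappa)$ is arbitrary.

## 2. Two elementary estimates

Let $r=\frac{5p-3}{3p-1}$. Since $p>3$, we have $r>3/2$, and the conjugate exponent satisfies $2<r'<3$.

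**Lemma 1.** *For $f\in\mathcal E$,*
$$\|f\|_p^p\le c\big(M(f)+C(f)\big),\quad \|\rho_f\|_r^r\le c\big(\|f\|_p^p+T(f)\big),\quad D(f)\le c\big(M(f)^2+\|\rho_f\|_r^2\big).$$
*If $(f_n)$ is bounded in $\mathcal E$ and converges weakly in $L^1$ to $f\in\mathcal E$, then $D(f_n)\to D(f)$. Finally, $K>0$.*

*Proof.* By (1), $t^p\le t+j(t)/j(1)$, which gives the first bound. Let $a(x)=\int(f^p+|v|^2f)\,dv$. Splitting at $|v|=L$ gives
$$\rho_f\le cL^{3/p'}a^{1/p}+L^{-2}a.$$
The choice $L=a^{(p-1)/(5p-3)}$ gives $\rho_f^r\le ca$, which is the second bound.

Write $W=\min(W,N)+(W-N)_+$. By Young's inequality, the second term contributes at most
$$\|(W-N)_+\|_{r'/2}\,\|\rho_f\|_r^2$$
to $D(f)$. Since $r'<3$, the first factor is finite and tends to $0$ as $N\to\infty$. The kernel $\min(W,N)$ is bounded and continuous. This proves the third bound. It also proves the convergence statement, because $\rho_{f_n}\to\rho_f$ narrowly as measures, and hence $\rho_{f_n}\otimes\rho_{f_n}\to\rho_f\otimes\rho_f$ narrowly.

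The quotient $TM^\theta\|f\|_p^{2p/(3p-3)}/D_M$ is invariant under $f\mapsto\gamma f(\alpha x,\beta v)$. These scalings can normalize $M=T=\|f\|_p=1$, and then $D_M\le c$. With the first bound, this gives $K>0$. ∎

Let $\mathcal F_\le$ be the convex set $\{f\in\mathcal E:M(f)\le M_1,\ C(f)\le M_j\}$.

**Lemma 2.** *Assume $I>-\infty$. Let $f\in\mathcal F_\le$ and $m=M(f)/M_1$. Then*
$$H(f)\ge mI+\theta(1-m)T(f)\ge I. \tag{5}$$
*If $m=1$ and $C(f)<M_j$, then $H(f)>I$.*

*Proof.* The map $S_sf=s^3f(x,sv)$ preserves $\rho_f$ and multiplies $T$ by $s^{-2}$. By (1), it multiplies $C$ by a factor that is continuous in $s$ and lies between $s^{3p-3}$ and $s^{3q-3}$. If $m=1$ and $C(f)<M_j$, then $S_sf\in\mathcal F$ for some $s>1$, so $H(f)>H(S_sf)\ge I$. This settles the case $m=1$. The case $m=0$ is trivial.

For $0<m<1$, let $g=s^{-3/p}f(x,v/s)$ with $s^{3-3/p}=1/m$. Then $\rho_g=\rho_f/m$, and $C(g)\le C(f)$ by (1). By the case already treated, and because $I\le0$,
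$$m^\theta T(f)-D(f)=m^2H(g)\ge m^2I\ge mI .$$
Now use $1-m^\theta\ge\theta(1-m)$. ∎

## 3. Compactness

**Lemma 3 (tail inequality).** *Assume $I>-\infty$. If $f\in\mathcal F_\le$ is centred, then for $L>0$, $i\in\{1,2,3\}$ and either sign,*
$$\frac{\theta\,T(f)}{M_1}\int_{\{\pm x_i>L\}}f\ \le\ H(f)-I+\frac{cM_1^2+D(f)}{L}. \tag{6}$$

*Proof.* For $0<s<L$, let $g=f\mathbf 1_{\{\pm x_i>s\}}$ and $h=f-g$. Since $f$ is centred, $M(g)\le M(h)$. Hence both $M_1-M(g)$ and $M_1-M(h)$ are at least $M(g)$. Adding (5) for $g$ and for $h$ gives
$$H(f)+2D(g,h)=H(g)+H(h)\ \ge\ I+\frac{\theta\,T(f)}{M_1}\int_{\{\pm x_i>L\}}f .$$
The term $2D(g,h)$ is the integral of $W(x-y)\rho_f(x)\rho_f(y)$ over the pairs $(x,y)$ separated by the cut. A given pair is separated for a set of $s$ of measure at most $|x-y|$. Average over $s\in(0,L)$ and use $|z|W(z)\le c+W(z)$. ∎

**Proposition 4.** *Assume $I>-\infty$. Let $f_n\in\mathcal E$ be centred, with $T(f_n)$ bounded above and away from $0$, and*
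$$M(f_n)\to M_1,\qquad\limsup C(f_n)\le M_j,\qquad\limsup H(f_n)\le I .$$
*Then a subsequence converges in $\mathcal E$ to a centred minimizer.*

*Proof.* Choose $a_n\le1$ with $a_n\to1$ and $a_nf_n\in\mathcal F_\le$. Since $T(f_n)$ and $D(f_n)$ are bounded, $H(a_nf_n)-H(f_n)\to0$. Lemma 3 and the bound on $T(f_n)$ therefore give
$$\limsup_n\int_{\{|x|>L\}}f_n\le\frac cL,\qquad\int_{\{|v|>L\}}f_n\le\frac c{L^2}.$$
A subsequence converges weakly in $L^p$ to some $f\ge0$, and by these bounds also weakly in $L^1$. So $f$ is centred and $M(f)=M_1$.

The functionals $C$ and $T$ are weakly lower semicontinuous, by convexity and Fatou's lemma. Thus $f\in\mathcal F_\le$. Lemma 1 gives $D(f_n)\to D(f)$, so $H(f)\le I$. By Lemma 2, $C(f)=M_j$ and $H(f)=I$. Hence $f$ is a minimizer, and
$$C(f_n)\to C(f),\qquad T(f_n)\to T(f).$$

Lower semicontinuity of $C$ along $(f_n+f)/2$ now shows that
$$\int\Big[\frac{j(f_n)+j(f)}2-j\Big(\frac{f_n+f}2\Big)\Big]\to0 .$$
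The integrand is nonnegative, so it tends to $0$ a.e. along a subsequence. By strict convexity it increases strictly as the value $f_n$ moves away from the value $f$ in either direction. Hence $f_n\to f$ a.e.

By Scheffé's lemma, $(1+|v|^2)f_n\to(1+|v|^2)f$ and $j(f_n)\to j(f)$ in $L^1$. Finally, $j(|f_n-f|)\le|j(f_n)-j(f)|$, because $j$ is convex and $j(0)=0$. ∎

## 4. Equimeasurable minimizers are dilates of each other

**Lemma 5.** *Every minimizer $Q$ satisfies* (4) *a.e., for some $\mu>0$ and $\nu\ge0$.*

*Proof.* Let $e=\frac12|v|^2-U_Q$. For $f\in\mathcal E$ the function $ef$ is integrable, since $D(Q,f)\le D(Q+f)<\infty$. By Lemma 2, $Q$ minimizes $H$ on the convex set $\mathcal F_\le$. Differentiating along segments gives $\int e(f-Q)\ge0$ for $f\in\mathcal F_\le$. Therefore the open convex set
$$\Big\{\Big(\int e(f-Q),\ M(f)-M_1,\ C(f)-M_j\Big):f\in\mathcal E\Big\}+(0,\infty)^3$$
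omits the origin. A separating plane has a nonzero normal $(a,\nu,\mu)\in[0,\infty)^3$. Testing with $f=0$ shows that $a>0$, so we take $a=1$. Thus
$$\int\big[(e+\nu)f+\mu j(f)\big]\ge\int\big[(e+\nu)Q+\mu j(Q)\big]\qquad(f\in\mathcal E). \tag{7}$$

Replace $Q$ by a nonnegative rational constant on an arbitrary bounded measurable set. Then (7) shows that, for a.e. $(x,v)$, the value $Q(x,v)$ minimizes $t\mapsto(e+\nu)t+\mu j(t)$ on $[0,\infty)$. If $\mu=0$, then $Q$ vanishes outside the null set $\{e=-\nu\}$, which is impossible. So $\mu>0$, and (4) follows. ∎

**Lemma 6.** *The density $\rho$ of a centred minimizer $Q$ is radial and nonincreasing.*

*Proof.* Let $\Pi$ be a closed half-space of $\mathbb R^3$, and let $\sigma$ be the reflection in its boundary. Put
$$h=\rho+\rho\circ\sigma,\qquad d=\rho-\rho\circ\sigma,\qquad W_\pm(x,y)=W(x-y)\pm W(x-\sigma y).$$
Then $W_->0$ a.e. on $\Pi\times\Pi$, and
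$$2D(Q)=\iint_{\Pi\times\Pi}\big[W_+\,h(x)h(y)+W_-\,d(x)d(y)\big]\,dx\,dy .$$
Exchange $Q(x,\cdot)$ and $Q(\sigma x,\cdot)$ for those $x\in\Pi$ with $d(x)<0$. This preserves $M$, $C$, $T$ and $h$, and replaces $d$ by $|d|$ on $\Pi$. By minimality it cannot increase $D$, so $d$ has one sign a.e. on $\Pi$. Consequently,
$$\rho\ge\rho\circ\sigma\ \text{ a.e. on }\Pi\quad\text{whenever $\Pi$ carries at least half of the mass.} \tag{8}$$

Apply (8) to both sides of each coordinate plane. This gives $\rho(-x)=\rho(x)$ a.e., so (8) applies to every $\Pi$ containing $0$. If $x\ne y$ are Lebesgue points of $\rho$ with $|x|\le|y|$, take $\Pi=\{z:|z-x|\le|z-y|\}$. Then (8) gives $\rho(x)\ge\rho(y)$. ∎

**Lemma 7.** *If $Q$ and $\widetilde Q$ are equimeasurable centred minimizers, then $\widetilde Q=Q^\lambda$ for some $\lambda>0$.*

*Proof.* By Lemma 5, $Q$ has a dilate $P$ of the form $j'(P)=(w(x)-|v|^2)_+$ with $w\ge0$. The density $\rho_P$ is a strictly increasing function of $w$. By Lemma 6, $w$ is therefore radial and nonincreasing.

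For $t>0$, integration in $v$ gives
$$\int\big(j'(Q)-t\big)_+^{1/2}\,dx\,dv=\int\big(w-t-|v|^2\big)_+^{1/2}\,dx\,dv=\frac{\pi^2}4\int(w-t)_+^2\,dx .$$
The left side is finite, since $(j'-t)_+^{1/2}\le c_t\,j$. The second derivative of the right side is $\frac{\pi^2}2|\{w>t\}|$ for a.e. $t$. So the equimeasurability class of $Q$ determines the distribution function of $w$. It therefore determines $w$, and hence $P$. Thus $Q$ and $\widetilde Q$ are dilates of the same function. ∎

## 5. Proof of Theorem A

In case (M) we have $J=1$ by Theorem B, whose proof does not use Theorem A. Hence $H\ge0=H(Q)$ on $\mathcal F$, so $Q$ is a minimizer and $I=0$.

In case (PM), Cauchy–Schwarz gives $D_P\le cM\sqrt{D_M}$. Together with (2), this yields $a>0$ such that
$$H(f)\ge aT(f)-c\sqrt{T(f)}\qquad\text{if }M(f)\le M_1+a\text{ and }C(f)\le M_j+a. \tag{9}$$

Translate $Q$ so that it is centred, and suppose the theorem fails. Then there are $\varepsilon>0$, solutions $f_n$ satisfying the hypotheses with $\eta=1/n$, and times $t_n$ such that
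$$\|g_n-Q\|\ge\varepsilon. \tag{10}$$
Here $g_n$ is a centred translate of $f_n(t_n)$ in case (PM), and of its dilate $f_n(t_n)^{\lambda_n(t_n)}$ in case (M). In both cases $g_n$ is equimeasurable with $f_n(0)$, and $f_n(0)\to Q$ in $L^1$. In particular $M(g_n)\to M_1$.

We check the other hypotheses of Proposition 4. In case (M) they are immediate from (3):
$$C(g_n)\le M_j+1/n,\qquad H(g_n)<1/n,\qquad T(g_n)=T(Q).$$
In case (PM), convexity and (1) give, for $0<s<1$,
$$j(f_n(0))\le(1-s)^{1-q}j(Q)+s^{1-q}j(|f_n(0)-Q|).$$
Letting $n\to\infty$ and then $s\to0$ gives $\limsup C(g_n)\le M_j$. By Lemma 1, $H(g_n)=H(f_n(0))\to I<0$. By (9), $T(g_n)$ is then bounded above and away from $0$ for large $n$.

So a subsequence of $(g_n)$ converges in $\mathcal E$ to a centred minimizer $\widetilde Q$. For $\beta\in\mathcal C_c^\infty(0,\infty)$ the functional $\int\beta(f)$ is continuous in $L^1$, so $\widetilde Q$ and $Q$ are equimeasurable. By Lemma 7, $\widetilde Q=Q^\lambda$.

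In case (M), $T(\widetilde Q)=T(Q)$ forces $\lambda=1$. In case (PM), (3) shows that $s\mapsto H(Q^s)$ is a nonconstant polynomial of degree at most two. It attains its minimum over $(0,\infty)$ at both $1$ and $\lambda$, so again $\lambda=1$. This contradicts (10). ∎

## 6. Proof of Theorem B

**Existence.** In case (PM), (9) shows that $I>-\infty$ and that $T$ is bounded above and away from $0$ along a minimizing sequence. Apply Proposition 4 to centred translates.

In case (M), $J>0$ because $K>0$. The functions attaining $J$ are exactly the minimizers for the parameters $(\delta,\kappa)=(0,J)$, for which $I=0$. Apply Proposition 4 with these parameters to a minimizing sequence for $J$, centred and dilated so that $T=1$.

**The value $J=1$.** Let $k\ge1$, and recall the maps $S_s$ from the proof of Lemma 2. Each function with constraints $(M_1,M_j)$ is sent to one with constraints $(M_1,kM_j)$ by some $S_s$ with $k^{1/(3q-3)}\le s\le k^{1/(3p-3)}$. Each function of the second kind arises in this way. Since $S_s$ multiplies $T/D_M$ by $s^{-2}$,
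$$k^{-2/(3p-3)}\le\frac{J(M_1,kM_j)}{J(M_1,M_j)}\le k^{-2/(3q-3)} .$$
Thus $J$ is continuous in $M_j$ and decreases strictly from $\infty$ to $0$. It equals $1$ exactly once.

Now let $Q$ be a centred minimizer for arbitrary $(\delta,\kappa)$, and write $\rho=\rho_Q$, $U=U_Q$.

**The multiplier $\nu$ is positive.** Insert $f=s^{-3/p}Q(x,v/s)$, $s\ge1$, in (7). Since $C(f)\le C(Q)$, the function
$$\tfrac12s^{5-3/p}\,T(Q)+s^{3-3/p}\big(\nu M_1-D(Q)\big)$$
has a nonnegative derivative at $s=1$. This says
$$\nu M_1\ge D(Q)-\frac{5p-3}{6p-6}\,T(Q).$$
The right side is positive, because $D(Q)\ge T(Q)$ and $p>3$.

**Boundedness.** Put $F(t)=(j')^{-1}(t_+/\mu)$. By (4), $\rho=G(U-\nu)$, where
$$G(s)=\int_{\mathbb R^3}F\big(s-\tfrac12|v|^2\big)dv=4\pi\sqrt2\int_{-\infty}^sF(t)\sqrt{s-t}\,dt \tag{11}$$
is of class $\mathcal C^1$. Since $j'(t)\ge pj(1)t^{p-1}$ for $t\ge1$, and $\frac32+\frac1{p-1}<2$, we have $\rho\le c(1+U^2)$. Also $U\le c+W_1*\rho$, where $W_1=W\mathbf 1_{\{|x|<1\}}$.

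Fix $\ell\in(3,2r)$, so that $W_1\in L^{\ell'}$. If $\rho\in L^1\cap L^s$ with $r\le s<\ell$, Young's inequality and the two bounds above give $\rho\in L^{\tilde s}$, where
$$\frac1{\tilde s}=\frac2s-\frac2\ell\le\frac1s-\Big(\frac2\ell-\frac1r\Big).$$
The bracket is a fixed positive number. Starting from $s=r$, we obtain $\rho\in L^\ell$ after finitely many steps. By Hölder's inequality $U$ is bounded, and so is $\rho$.

**Support and regularity.** As $\rho\in L^1\cap L^\infty$, the function $U$ is continuous and tends to $0$ at infinity. Since $\nu>0$, (4) shows that $Q$ is continuous and compactly supported.

We use the classical potential estimates (see [13, Propositions 2.8 and 2.9] for the Manev kernel). If $\rho$ is bounded and compactly supported, then $W*\rho\in\mathcal C^{0,\alpha}$ for every $\alpha\in(0,1)$. If also $\rho\in\mathcal C^{0,\alpha}$, then $W*\rho\in\mathcal C^{1,\alpha}$. Since $\rho=G(U-\nu)$ with $G\in\mathcal C^1$, we get $U\in\mathcal C^{1,\alpha}$.

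By Lemma 6, $U$ is radial. If $|x|<|y|$, take $\Pi=\{z:|z-x|\le|z-y|\}$ and $d$ as in that lemma. Then $d\ge0$ on $\Pi$. Moreover $\int_\Pi d>0$, because $\rho$ is even and positive near $0$, and $0$ is interior to $\Pi$. Hence
$$U(x)-U(y)=\int_\Pi\big(W(x-z)-W(y-z)\big)d(z)\,dz>0 .$$

**Steadiness.** Let $U\in\mathcal C^1$ and $b\in\mathbb R$. Every function $g=\Psi\big(\frac12|v|^2+b\,x\cdot v-U(x)\big)$ with $\Psi$ continuous satisfies
$$(v+bx)\cdot\nabla_xg+(\nabla U-bv)\cdot\nabla_vg=0 \tag{12}$$
in distributions. This is the chain rule for smooth $\Psi$, and follows in general by locally uniform approximation. Taking $b=0$, every minimizer is steady for its own parameters $(\delta,\kappa)$.

In particular, a function $Q$ attaining $J$ is steady for $(0,J)$. Suppose it is also steady for $(0,1)$. Subtracting the two equations and taking the first moment in $v$ gives $(J-1)\rho\nabla U=0$. Since $U$ is strictly radially decreasing, $J=1$. ∎

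## 7. Proof of Theorem C

The identity
$$\tfrac12|v|^2+b\,x\cdot v=\tfrac12|v+bx|^2-\tfrac12b^2|x|^2$$
shows that a self-similar profile is, after a shift in velocity, a steady state in a weak external harmonic potential. We look for one with the same density as $Q$. Its potential is then known in advance, and the equation for $F_b$ is linear.

For locally integrable $g$ vanishing near $-\infty$, let
$$\mathcal I^\gamma g(s)=\frac1{\Gamma(\gamma)}\int_{-\infty}^s(s-t)^{\gamma-1}g(t)\,dt,$$
so that $\mathcal I^\gamma\mathcal I^{\gamma'}=\mathcal I^{\gamma+\gamma'}$. Formula (11) reads $G=(2\pi)^{3/2}\mathcal I^{3/2}F$.

Write $\mathcal C^a$ for the local Hölder class of order $a\ge0$, and $\mathcal C^{a-}=\bigcap_{a'<a}\mathcal C^{a'}$. We use the Hardy–Littlewood theorem on fractional integration [14, §3.1] in the following form.

> **(HL)** If $g$ is $\mathcal C^a$ on an interval $(s_1,s_2]$, then $\mathcal I^{1/2}g$ is $\mathcal C^{(a+1/2)-}$ on that interval.

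This local form follows from the usual one by a cut-off, since the kernel is smooth away from $0$.

By Theorem B, the set $\{U_Q>\nu\}$ is a ball $\{|x|<R\}$. Write
$$U_Q(x)-\nu=u(|x|^2),\qquad\rho_Q(x)=\varrho(|x|^2).$$
Then $\varrho=G\circ u$ and $u(R^2)=0$.

**Lemma 8.** *We have $u\in\mathcal C^2[0,\infty)\cap\mathcal C^{3-}[0,R^2)$, and $u'<0$ on $[0,\infty)$.*

*Proof.* The integral of $\rho_Q$ along a line at squared distance $\sigma$ from the origin is
$$\Lambda(\sigma)=\int_0^\infty\varrho(\sigma+\tau)\,\tau^{-1/2}\,d\tau .$$
In polar coordinates about $x$, the Manev kernel cancels the Jacobian. So $U_Q(x)$ is $1/\pi$ times the average of these integrals over the lines through $x$:
$$u(t)+\nu=\frac1\pi\int_0^1\Lambda\big(t(1-z^2)\big)\,dz=\frac1{2\pi\sqrt t}\int_0^t\frac{\Lambda(\sigma)}{\sqrt{t-\sigma}}\,d\sigma. \tag{13}$$
Apply the mirror image of (HL) to $\Lambda$. The first formula in (13), and then the second together with (HL), give
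$$\varrho\in\mathcal C^a[0,R^2)\ \Rightarrow\ u\in\mathcal C^{(a+1/2)-}[0,R^2),$$
$$\varrho\in\mathcal C^a(0,\infty)\ \Rightarrow\ u\in\mathcal C^{(a+1)-}(0,\infty).$$

Since $F\in\mathcal C^0(\mathbb R)\cap\mathcal C^1(0,\infty)$, (HL) gives $G\in\mathcal C^{3/2-}(\mathbb R)\cap\mathcal C^{5/2-}(0,\infty)$. Start from $a=0$ and iterate, using $\varrho=G\circ u$ and $u>0$ on $[0,R^2)$. We reach $u\in\mathcal C^{3-}[0,R^2)$ and $u\in\mathcal C^{5/2-}(0,\infty)$.

In particular $\varrho\in\mathcal C^1[0,\infty)$. It is nonincreasing, and positive exactly on $[0,R^2)$. Hence $\Lambda'\le0$, with strict inequality on $[0,R^2)$. Differentiating the first formula in (13) gives $u'<0$. ∎

**Step 1: a change of variable.** Put
$$u_b(t)=u(t)-\tfrac12b^2(R^2-t),\qquad s_b=u_b(0).$$
By Lemma 8, for small $b$ we have $u_b'\le-c<0$ on $[0,2R^2]$, uniformly in $b$. So $u_b$ maps $[0,R^2]$ diffeomorphically onto $[0,s_b]$ and is negative on $(R^2,2R^2]$. On $[0,s_b]$ define
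$$\Theta(s)=u\big(u_b^{-1}(s)\big)=s+\tfrac12b^2\big(R^2-u_b^{-1}(s)\big).$$
Then
$$\Theta(0)=0,\qquad\|\Theta-\mathrm{id}\|_{\mathcal C^2[0,s_b]}=O(b^2),\qquad\Theta\in\mathcal C^{3-}(0,s_b]. \tag{14}$$

**Step 2: Eddington's formula.** Let $g=(\mathcal I^{3/2}F)\circ\Theta$ on $[0,s_b]$, extended by $0$ to $s<0$. Define
$$\Phi_b=\mathcal I^{1/2}(g'').$$
The function $F$ is continuous, nondecreasing and $\mathcal C^1$ away from $0$, so it is locally absolutely continuous. Hence so is $\mathcal I^{1/2}F$, with derivative $\mathcal I^{1/2}F'$. It follows that $g'$ is absolutely continuous, and $g(0)=g'(0)=0$. Thus $\mathcal I^2g''=g$, that is,
$$(2\pi)^{3/2}\,\mathcal I^{3/2}\Phi_b=G\circ\Theta\quad\text{on }[0,s_b]. \tag{15}$$

We claim that
$$\Phi_b=\big(1+O(b^2)\big)\,F\circ\Theta\ \text{ uniformly on }[0,s_b],\qquad\Phi_b\in\mathcal C^1(0,s_b]. \tag{16}$$
By the chain rule, $\Phi_b=X+Y$, where
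$$X=\mathcal I^{1/2}\big[(\Theta')^2\,(\mathcal I^{1/2}F')\circ\Theta\big],\qquad Y=\mathcal I^{1/2}\big[\Theta''\,(\mathcal I^{1/2}F)\circ\Theta\big].$$
Since $F$ is nondecreasing, (14) gives $|Y|\le cb^2\,F\circ\Theta$. The bracket in $Y$ is $\mathcal C^{1-}$ on $(0,s_b]$, so $Y\in\mathcal C^1(0,s_b]$ by (HL).

In $X$, substitute $t=\Theta(\tau)$ in the inner integral and exchange the order of integration. This gives
$$X(s)=\int_0^sk(s,\tau)\,(F\circ\Theta)'(\tau)\,d\tau,$$
where, with $w=\tau+z(s-\tau)$,
$$k(s,\tau)=\frac1\pi\int_0^1\Theta'(w)^2\Big(\frac{\Theta(w)-\Theta(\tau)}{w-\tau}\Big)^{-1/2}\frac{dz}{\sqrt{z(1-z)}} .$$
The difference quotient equals $\int_0^1\Theta'(\tau+y(w-\tau))\,dy$. By (14), $k$ is therefore $\mathcal C^1$ on the triangle $0\le\tau\le s\le s_b$, and $k=1+O(b^2)$. The function $(F\circ\Theta)'$ is nonnegative, integrable, and continuous on $(0,s_b]$. Hence $X=(1+O(b^2))\,F\circ\Theta$ and $X\in\mathcal C^1(0,s_b]$. This proves (16).

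For small $b$, (16) shows that $\Phi_b$ is continuous and is positive on $(0,s_b]$. It vanishes on $(-\infty,0]$. Extend it beyond $s_b$ so that it is positive and $\mathcal C^1$ on $(0,\infty)$.

**Step 3: the profile.** Define
$$Q_b(x,v)=\Phi_b\Big(u_b(|x|^2)-\tfrac12|v+bx|^2\Big)\quad\text{for }|x|^2<2R^2,$$
and $Q_b=0$ elsewhere. This function is continuous and supported in $\{|x|\le R,\ |v+bx|^2\le2s_b\}$. For $|x|\le R$, the computation (11) and the identity (15) give
$$\rho_{Q_b}(x)=G\big(\Theta(u_b(|x|^2))\big)=G\big(u(|x|^2)\big)=\rho_Q(x).$$
Both densities vanish for $|x|\geq R$. Hence $U_{Q_b}=U_Q\in\mathcal C^1$.

The argument of $\Phi_b$ in the definition of $Q_b$ equals
$$e_b-\big(\tfrac12|v|^2+b\,x\cdot v-U_Q(x)\big),\qquad e_b=-\nu-\tfrac12b^2R^2<0 .$$
So property 1 holds with $F_b(e)=\Phi_b(e_b-e)$.

This representation is valid on the open set $\{|x|^2<2R^2\}$, which contains the support of $Q_b$. Thus $Q_b$ satisfies (12) on $\mathbb R^6$, with $U=U_{Q_b}$. For $f=Q_b(x/\lambda,\lambda v)$ we have $U_f(x)=\lambda^{-2}U_{Q_b}(x/\lambda)$. Since $\lambda\dot\lambda=-b$, the left side of (VM) is $\lambda^{-2}$ times the left side of (12), evaluated at $(x/\lambda,\lambda v)$. This proves property 2.

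Finally, (14) and (16) give $Q_0=Q$ and $\sup_{s\le s_b}|\Phi_b(s)-F(s)|\to0$ as $b\to0$. Hence $Q_b\to Q$ uniformly, with supports in a fixed compact set. This implies property 3. ∎
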